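\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.8em,itemsep=0.25em,topsep=0.35em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Fo}{\operatorname{Fr}^{\mathrm{orth}}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dist}{\operatorname{dist}}
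\newcommand{\tB}{\widetilde B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}

\title{Smoothing and the Singular Fibration of RCD Spaces\\ with Reifenberg Local Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\begin{minipage}{0.86\textwidth}\small
\textbf{Abstract.} Consider a convergent sequence of compact $\RCD(\kappa,N)$ spaces whose
local universal covers, of one fixed radius, are Reifenberg flat at their centres. S.~Huang
proved that their canonical frame spaces fibre $O(n)$-equivariantly over a limit manifold with
nilmanifold fibres, so that the spaces themselves are singular fibrations with infranilmanifold
fibres. We give a short proof of this theorem in its full generality. Averaging the squared
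distance against a mollifier at one scale yields a mollifier at a larger scale, and this
operation is a contraction. The resulting tower of mollifiers turns each space into a smooth
Riemannian manifold whose curvature is bounded independently of the collapse. The canonical
frame space is the orthonormal frame bundle of this manifold, and the classical theory of
Cheeger, Fukaya and Gromov applies. The bundles obtained in this way also have affine
structure group.
\end{minipage}\end{center}

\tableofcontents

\section{Introduction}

This paper reproves the singular fibration theorem of S.~Huang \cite{Hua26} for collapsing
$\RCD$ spaces with almost Euclidean local covers. We show that such a space carries a smooth
Riemannian metric of uniformly bounded curvature, and that its canonical frames correspond to
the orthonormal frames of this metric. The theorem then reduces to its classical model.

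\subsection{The Question and the Hypothesis}

When closed manifolds collapse with bounded sectional curvature, their frame bundles fibre
equivariantly over a limit manifold, and the fibres are nilmanifolds
\cite{Fuk88,Fuk89,CFG92}. Rong asked whether this picture survives under a lower Ricci bound
if the local covers stay close to Euclidean space \cite{Ron22}. Over a smooth limit the answer
is given in \cite{Hua20,Ron22}, and for non-collapsed $\RCD$ spaces in \cite{Wan24b}. We work
under the hypothesis of \cite{Hua26}.

\begin{definition}[Reifenberg Local Covers]\label{def:covers}
For a point $a$ of an $\RCD(\kappa,N)$ space $X$, let $\tB(a)$ be the universal cover of
$B_\rho(a)$, with the lifted length metric, and let $\tilde a$ be a lift of $a$. We say that
$X$ has \emph{$(\delta,\rho)$-Reifenberg local covers} of dimension $n$ if for all $a\in X$
and $t\in(0,\rho/3]$ some map from $B_t(\tilde a)$ to $B_t(0)\subset\R^n$ has distortion at
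most $\delta t$ and $\delta t$-dense image.
\end{definition}

\begin{hypothesis}[The Sequence]\label{hyp}
The numbers $n\ge1$, $N\ge\max\{n,2\}$, $\kappa$, $\delta$ and $\rho$ are fixed, and
$|\kappa|\rho^2\le1$. Each $(X_i,d_i,m_i)$ is a compact $\RCD(\kappa,N)$ space of mass one with
$(\delta,\rho)$-Reifenberg local covers of dimension $n$. The sequence has a compact measured
Gromov--Hausdorff limit $(X,d,m)$.
\end{hypothesis}

\subsection{The Singular Fibration Theorem}

The following statement is \cite[Theorem~1.3]{Hua26}.

\begin{theorem}[Singular Fibration]\label{thm:main}
One can choose $\delta_1,c_1>0$ in terms of $n$ and $N$ so that, under Hypothesis~\ref{hyp}
with $\delta\le\delta_1$ and for each fixed $r\in(0,c_1\rho]$, the following hold along a
subsequence.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Frame resolution.} The frame space $Y_i=\Fr_\rho(X_i)$ at the scale $r$ is a
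compact principal $O(n)$-bundle over $X_i$. The framed limit $Y$ is a compact manifold, $O(n)$
acts on it locally linearly, and $Y/O(n)=X$. The convergence of $Y_i$ to $Y$ is that of a
compact metrizable topology on the disjoint union of these spaces.
\item \emph{Equivariant bundle.} There are equivariant \emph{realizing maps}: continuous
equivariant maps $F_i\colon Y_i\to Y$ such that $y_i\to y$ implies $F_i(y_i)\to y$. For large
$i$ there are equivariant surjective fibre bundles $F_i^\natural\colon Y_i\to Y$ whose fibres
are closed manifolds. For every choice of the $F_i$, the uniform distance between
$F_i^\natural$ and $F_i$ tends to $0$, and so does that between the induced maps
$f_i^\natural,f_i\colon X_i\to X$.
\item \emph{Local quotient form.} Let $x\in X$, and let $I$ be the isotropy group of a point
of $Y$ over $x$. Then $x$ has a neighbourhood $O_x\cong B/I$, where $B$ is a ball about $0$ in
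an orthogonal representation of $I$ and $x$ corresponds to $0$. Over $O_x$ the maps
$F_i^\natural$ and $f_i^\natural$ are equivalent, the first one equivariantly, to the
projections
\[
O(n)\times_I(\sF\times B)\to O(n)\times_IB,\qquad \sF\times_IB\to B/I,
\]
for a closed manifold $\sF$ on which $I$ acts freely. We have $\dim B=n-\dim\sF+\dim I$, and
the fibre of $f_i^\natural$ at $Iv$ is $\sF/I_v$, of dimension $\dim\sF-\dim I_v$.
\item \emph{Fibre identification.} The fibres of $F_i^\natural$ and the manifolds $\sF$ are
homeomorphic to the nilmanifold of the fibre lattice of any chart. The fibres of
$f_i^\natural$ are homeomorphic to closed infranilmanifolds.
\end{enumerate}
\end{theorem}

Frames, the framed limit and fibre lattices are the subject of Definitions~\ref{def:frames},
\ref{def:limit} and~\ref{def:lattice}. The proof, completed in Section~\ref{sec:proof}, gives
somewhat more. For suitable smooth structures the action on $Y$ and the bundles $F_i^\natural$
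are smooth, and the structure group is affine. In \cite{Hua26} an affine structure group is
obtained only when the $X_i$ are Riemannian manifolds.

\subsection{Proof Strategy}

There are four steps, and the second one carries the main idea.

\emph{Local covers (Section~\ref{sec:covers}).} A point selection and a volume count in a flat
manifold show that the covers at nearby centres agree on balls of a definite radius.

\emph{Smoothing (Section~\ref{sec:smoothing}).} If probability measures $k_x$ mollify at a
small scale, then
\[
D(x,y)=-\tfrac12\iint d(p,q)^2\,d(k_x-k_y)(p)\,d(k_x-k_y)(q)
\]
is a mollified squared distance, and a cut-off of $D$ mollifies at a larger scale. This step
is a contraction, so exactly one tower of mollifiers is consistent across all small scales.
The step also halves the distance of $D$ from a smooth function of the mollified coordinates.
Hence that distance is zero, and the second derivative of $D$ is a Riemannian metric of bounded
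curvature. The construction involves no choices that depend on the point, so it commutes with
the deck transformations and descends to the collapsed space without any gluing.

\emph{Frames (Section~\ref{sec:frames}).} Differentiating a mollified frame identifies $Y_i$
with the orthonormal frame bundle, uniformly in $i$. The two limits therefore coincide.

\emph{The bundle and its fibres (Section~\ref{sec:fibres}).} The bounded-curvature theorem
supplies $F_i^\natural$, and a monodromy argument identifies the fundamental group of its
fibre.

\subsection{Scope and Inputs}

The quoted results are listed in Section~\ref{sec:prelim}. The deepest is the fibration
theorem \ref{B2} for smooth manifolds of bounded curvature. Hypothesis~\ref{hyp} provides
neither a smooth structure nor an upper curvature bound, and the work here is to produce them.
No result of \cite{Hua26} or \cite{Wan26} enters the proof.

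Those two papers build the fibration directly and do not use \ref{B2}. Huang uses harmonic
charts, linear slices, cocycles and a gluing over tubes, and identifies the fibres through
approximate groups \cite{BGT12,Zam24} and topological rigidity. J.~Wang
\cite[Theorem~B]{Wan26} obtains singular fibrations for non-collapsed $\RCD$ spaces, without
frame spaces, from approximate groups and an equivariant gluing of almost splitting maps. None
of these tools is needed below. For Riemannian manifolds the reduction to \ref{B2} is made by
Ricci flow in the appendices of \cite{Hua26}, and \cite{Wan26} reports a Ricci flow proof by
Cheng, Xu and Zhang. Under stronger regularity of the local covers one can smooth by embedding
into $L^2$ \cite{PWY99,HZ26}.

From \cite{Hua26} we take the definitions and three devices: the time change in
Proposition~\ref{prop:rcd}, the use of polar factors to align frames, and the covering with
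labelled sheets in Proposition~\ref{prop:lattice}. Theorem~\ref{thm:smooth} is a collapsed
counterpart of the intrinsic Reifenberg theorem \cite[Appendix~1]{CC97} and of the
reconstruction theorem \cite{FIKLN20}, and its H\"older estimate is the usual Reifenberg
argument. An iteration from small to large scales on Reifenberg sets occurs in \cite{Her17}.
The function $D$ is the quadratic form of Schoenberg \cite{Sch35}, familiar from the energy
distance \cite{SR13}.

\section{Geometric and Analytic Preliminaries}\label{sec:prelim}

This section sets the notation and states the known results on which the proof relies.

\subsection{Conventions}

We rescale so that $\rho=1$; the spaces are then $\RCD(-1,N)$. The letter $C$ stands for
constants that depend only on $n$ and $N$. The \emph{distortion} of a map $f$ is the supremum
of $|d(fx,fy)-d(x,y)|$. Covers carry the lifted length metric and the lifted measure, again
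written $d$ and $m$. ``In units $s=1$'' means that distances, and maps to $\R^n$, are divided
by $s$. The total variation norm of a signed measure is $|\mu|$. For a map from a Euclidean
domain to a Banach space, $\|\cdot\|$ is the $C^{4,1}$ norm: the largest of the suprema of the
derivatives of order $0,\dots,4$ and of the Lipschitz constant of the fourth derivative.

\subsection{RCD Spaces}

We do not distinguish the equivalent conditions $\RCD$ and $\RCD^*$ \cite{CM21,Li24}.

\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} \emph{Compactness.} $\RCD(\kappa,N)$ spaces are proper and geodesic and obey
the Bishop--Gromov inequality. With normalized measures they form a compact class for pointed
measured Gromov--Hausdorff convergence, and the curvature bound passes to limits
\cite{GMS15,EKS15}. If Euclidean $\R^n$ with a measure is $\RCD(0,N)$, the measure is a
multiple of Lebesgue measure, by the splitting theorem \cite{Gig13}.
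\item\label{R2} \emph{Covers.} Every neighbourhood $U$ of a point contains a smaller one whose
loops contract in $U$ \cite{Wan24a}. The universal cover of an $\RCD(\kappa,N)$ space is
$\RCD(\kappa,N)$ \cite[Theorem~1.1]{MW19}.
\item\label{R3} \emph{Cut-off functions.} For a point $a$ of an $\RCD(-1,N)$ space there is a
$C$-Lipschitz function $\varphi$ with values in $[0,1]$, equal to $1$ on $B_{1/2}(a)$ and to
$0$ outside $B_1(a)$, with $|\Delta\varphi|\le C$ \cite[Lemma~3.1]{MN19}.
\item\label{R4} \emph{Time change.} Let $f>0$ be a Lipschitz function with bounded Laplacian
on a compact $\RCD(\kappa,N)$ space, $N\ge2$. The length metric $f^{-1}d$ and the measure
$f^{-2}m$ form an $\RCD(\kappa',N+1)$ space if
$\kappa'\le\kappa f^2+f\Delta f-(N^2-3N+3)|\nabla f|^2$ almost everywhere. This is
\cite[Theorem~2]{HS22} for the weight $-\log f$.
\end{enumerate}

\subsection{Manifolds of Bounded Curvature}

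The orthonormal frame bundle $\Fo(M)$ consists of the linear isometries $T_xM\to\R^n$, and
$O(n)$ acts by composition. The Levi-Civita connection and a fixed bi-invariant metric on
$O(n)$ make it a Riemannian manifold. We write $\dist$ for its distance, truncated at $1$
because there may be two components.

A \emph{nilmanifold} $\Pi\backslash\cN$ is the quotient of a simply connected nilpotent Lie
group by a lattice. By Malcev's theorem it is determined by the group $\Pi$. A map is
\emph{affine} if it is, or lifts to, a group isomorphism followed by a left translation. An
\emph{infranilmanifold} is the quotient of $\cN$ by a freely acting group of affine maps in
which a lattice of left translations has finite index.

\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} \emph{Regularization.} If $(M^n,g)$ is closed with $|\sec|\le1$ and $\eps>0$,
there is a metric $g'$ with $e^{-\eps}g\le g'\le e^\eps g$, $|\nabla-\nabla'|\le\eps$ and
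$|\nabla'^{\,l}\Rm'|\le A_l(n,\eps)$ for all $l\ge0$ \cite{BMR84},
\cite[Theorem~1.12]{CFG92}.
\item\label{B2} \emph{Fibration.} Let $M_i$ be closed connected Riemannian $n$-manifolds for
which the diameter and each $|\nabla^l\Rm|$ are bounded independently of $i$. Along a
subsequence there are a closed smooth Riemannian manifold $\bar Y$ with an isometric action of
$O(n)$ and smooth equivariant surjective fibre bundles $\Fo(M_i)\to\bar Y$ whose distortions
tend to $0$. The fibres are nilmanifolds, possibly points, the structure group is affine, and
$O(n)$ maps fibres to fibres by affine maps \cite{Fuk88,Fuk89},
\cite[Theorem~2.6, Sections~3--4 and Appendix~1]{CFG92}.
\end{enumerate}

\section{Agreement of the Local Covers}\label{sec:covers}

Definition~\ref{def:covers} controls each cover only about its centre. We first extend this
control to nearby points and then to the measure. In this section and the next, $X$ denotes a
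single compact $\RCD(-1,N)$ space with $(\delta,1)$-Reifenberg local covers, and $\delta$ is
small.

\subsection{Short Loops}

Fix $a\in X$, and let $W$ be the universal cover of $B_{1/2}(a)$. If $o\in W$ lies over
$y\in B_{1/4}(a)$, the projection of $W$ lifts to a map $\varpi_o\colon W\to\tB(y)$ with
$\varpi_o(o)=\tilde y$. This map is $1$-Lipschitz, and by path lifting it sends $B_t(o)$ onto
$B_t(\tilde y)$ for $t\le\frac14$.

\begin{lemma}[Short Loops]\label{lem:loops}
If $\delta\le\delta(n)$ and $y\in B_{1/8}(a)$, then $\varpi_o$ maps $B_{1/400}(o)$
isometrically onto $B_{1/400}(\tilde y)$.
\end{lemma}
\begin{proof}
For $y\in B_{1/4}(a)$ the fibres of $\varpi_o$ are the orbits of the kernel of
$\pi_1(B_{1/2}(a))\to\pi_1(B_1(y))$. Let $\ell(y)\le\infty$ be the infimum of $d(o,\gamma o)$
over the non-trivial elements $\gamma$ of this kernel. By \ref{R2} and compactness, $\ell$ has
a positive lower bound on $B_{1/4}(a)$. Moreover,
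\begin{equation}\label{eq:iso}
\varpi_o\text{ is isometric on }B_t(o)\quad\text{if }t\le\min\{\ell(y)/4,\,1/8\}.
\end{equation}
Indeed, let $p,p'\in B_t(o)$. A path of length less than $2t$ between their images stays over
$B_{1/2}(a)$. Its lift from $p$ ends at $\gamma p'$, with $\gamma$ in the kernel and
$d(o,\gamma o)<4t$, so $\gamma=1$. It thus suffices to show that $\ell\ge\frac1{100}$ on
$B_{1/8}(a)$.

\emph{Point selection.} Suppose that $\ell(y)<\frac1{100}$ at a point of $B_{1/8}(a)$. As long
as some $y'$ has $d(y,y')<5\ell(y)$ and $\ell(y')<\ell(y)/2$, replace $y$ by $y'$. All points
examined lie within $\frac1{10}$ of the first one, hence in $B_{1/4}(a)$, and the process
stops. Take units $\ell(y)=1$ for the final point $y$. By \eqref{eq:iso}, every ball of radius
$\frac18$ centred in $B_5(o)$ is isometric to a ball about a lifted centre, so it is Euclidean
up to an error $\delta$. Also $B_5(\tilde y)$ is Euclidean up to an error $5\delta$.

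\emph{The limit.} Suppose that this happens for a sequence of spaces with $\delta\to0$. Since
$W$ is a length space, the balls $B_4(o)$ are uniformly totally bounded, and a subsequence
converges to a pointed space $(Z,o)$. The ball $B_3(o)\subset Z$ is a flat $n$-manifold, its
points have Euclidean neighbourhoods of radius $\frac18$, and they are joined to $o$ by
shortest paths. The exponential map therefore gives
$\operatorname{vol}\bar B_2(o)\le\operatorname{vol}\bar B_2(0)$. The maps $\varpi_o$
subconverge to a $1$-Lipschitz map $\varpi\colon Z\to\R^n$ that sends $\bar B_t(o)$ onto
$\bar B_t(0)$ for $t\le2$, and $\varpi(o')=0$ for some $o'$ with $d(o,o')=1$. The image of
$B_{1/8}(o')$ is already covered by that of $\bar B_{1/8}(o)$. So $\varpi$ maps
$\bar B_2(o)\setminus B_{1/8}(o')$ onto $\bar B_2(0)$, which has larger volume. This is
impossible.
\end{proof}

\subsection{Transitions and Measures}\label{sec:transitions}

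Put $R:=10^{-3}$. A \emph{chart point} is a point of some $\tB(a)$ that lies over $B_R(a)$.

\begin{proposition}[Transitions]\label{prop:trans}
For chart points $q,q'$ over the same point $y\in X$ there is a unique isometry
$B_R(q)\to B_R(q')$ that takes $q$ to $q'$ and commutes with the projections. It preserves the
measures.
\end{proposition}
\begin{proof}
We may assume that $q'=\tilde y$ and, after a deck transformation, that $q\in B_R(\tilde a)$.
Lemma~\ref{lem:loops} at the point $a$ identifies $B_R(q)\subset B_{2R}(\tilde a)$ with a ball
of $W$, and at the point $y$ it identifies this ball with $B_R(\tilde y)$. Uniqueness is that
of lifts, and both measures are lifted from $X$.
\end{proof}

We call these isometries \emph{transitions}. By uniqueness of lifts they are compatible with
composition and with restriction to smaller balls, and deck transformations restrict to
transitions. The constructions below use only the distance and the measure on balls much
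smaller than $R$. They are made about the lifted centres and carried to the other chart points
by transitions. Their formulas then hold throughout $B_{R/2}(\tilde a)$, for every $a$.

\begin{proposition}[The Measure on a Cover]\label{prop:rcd}
For each chart point $q$, the ball $B_R(q)$ is isomorphic, as a pointed metric measure space,
to a ball in an $\RCD(-C,N+1)$ space. In particular:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $m(B_{2t}(q))\le C\,m(B_t(q))$ for $2t\le R$.
\item Let $q_l$ be chart points of spaces with errors $\delta_l\to0$, and let $s_l\to0$. In
units $s_l=1$ and with normalized measures, the covers pointed at $q_l$ converge to $\R^n$
with a multiple of Lebesgue measure.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $q=\tilde a$. Take $\varphi$ from \ref{R3} and a smooth function $\zeta>0$ on
$[0,\infty)$ with $\zeta(t)=t$ for $t\ge1$. For $f_j:=\zeta(j\varphi)/j$ the chain rule bounds
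$f_j$, $|\nabla f_j|$ and $|f_j\Delta f_j|$ by $C$. So $(X,f_j^{-1}d,f_j^{-2}m)$ is
$\RCD(-C,N+1)$ by \ref{R4}. Let $U$ be the component of $\{\varphi>0\}$ that contains $a$, with
the metric $\varphi^{-1}d$ and the measure $\varphi^{-2}m$. The function $\log\varphi$ is
$C$-Lipschitz on $U$, and $f_j=\varphi$ where $\varphi\ge1/j$. Hence each ball of $U$ about $a$
coincides, for large $j$, with the same ball of the $j$-th space. So $U$ is complete and
$\RCD(-C,N+1)$ by \ref{R1}, and so is its universal cover $\widetilde U$ by \ref{R2}.

Let $o\in W$ lie over $a$. Since $B_{1/2}(a)\subset U\subset B_1(a)$, the map $\varpi_o$
factors as $W\to\widetilde U\to\tB(a)$. We have $\varphi\le1$, with equality on $B_{1/2}(a)$.
So both factors are $1$-Lipschitz, and the first maps $B_R(o)$ onto a ball of radius $R$. Their
composition is isometric on $B_R(o)$, so both are isometries of these balls, and they preserve
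the measures. Parts (i) and (ii) now follow from \ref{R1}.
\end{proof}

\section{Smoothing by a Tower of Mollifiers}\label{sec:smoothing}

This section constructs the Riemannian metric. We state the result first; its proof is
completed in Section~\ref{sec:coordinates}.

\begin{theorem}[Smoothing]\label{thm:smooth}
There are $\eta,\delta_0,c_0>0$, depending only on $n$ and $N$, such that the following holds
for $\delta\le\delta_0$ and $0<s\le c_0$, in units $s=1$. The space $X$ has a smooth structure
and a smooth Riemannian metric $g$ with $|\nabla^l\Rm|\le C_l(n,N)$ for all $l\ge0$. There are
probability measures $k_x$ on the balls $B_2(x)$ about the chart points, compatible with the
transitions, and for each lifted centre $z$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a $C^4$ diffeomorphism $\psi$ of an open set $V$, with
$B_9(z)\subset V\subset B_{11}(z)$, onto $B_{10}(\psi(z))\subset\R^n$, and
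$C^{-1}d(x,y)^{3/2}\le|\psi(x)-\psi(y)|\le C\,d(x,y)^{1/2}$ on $V$.
\item In the coordinates $\psi$ we have $\frac12\le g\le2$ and $|\partial g|\le C$.
\item For a bounded Borel map $f\colon B_{100}(z)\to\R^n$ put $Pf(x):=\int f\,dk_x$. In the
coordinates $\psi$ the $C^2$ norm of $Pf$ is at most $C\sup|f|$. If $f$ has distortion at most
$\eta$, the Jacobian matrix of $Pf$ is within $\frac1{10}$ of an orthogonal matrix.
\end{enumerate}
\end{theorem}

The constants are chosen in the following order. Lemma~\ref{lem:mollify} gives $\eta$. Then we
fix a small ratio of scales $\sigma\le\eta/7$, and last $\delta_0$ and $c_0\le R/1000$. Until
Section~\ref{sec:coordinates} no constant $C$ depends on $\sigma$. We also fix a smooth
$\chi\colon\R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$.

\subsection{The Tower}

\begin{definition}[Bumps]
A \emph{bump at scale $s$} is a continuous function $w(x,p)\in[0,1]$ of a chart point $x$ and a
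point $p$ of the same cover. It is required to be compatible with the transitions, to equal $1$
if $d(x,p)\le s/2$, and to vanish if $d(x,p)\ge2s$. Its \emph{mollifier} consists of the
probability measures $k_x$ proportional to $w(x,\cdot)\,m$, and $Pf(x):=\int f\,dk_x$.
\end{definition}

An example is $\chi(d^2/s^2)$. With the uniform distance, the bumps at one scale form a
complete metric space of diameter at most $1$. For a bump $w$ at scale $\sigma s$ define
\begin{equation}\label{eq:D}
D(x,y):=-\tfrac12\iint d(p,q)^2\,d(k_x-k_y)(p)\,d(k_x-k_y)(q).
\end{equation}
Put $\cS w(x,p):=\chi(D(x,p)/s^2)$ if $d(x,p)<3s$, and $\cS w(x,p):=0$ otherwise.

To estimate $D$ we take units $s=1$. An \emph{approximation at $(z,s)$} is a Borel map
$\Phi\colon B_{200}(z)\to\R^n$ with $\Phi(z)=0$ and distortion at most $C\delta$, whose image
is $C\delta$-dense in $B_{200}(0)$. Approximations exist. Indeed, the map of
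Definition~\ref{def:covers} sends the centre within $2\delta t$ of $0$, because its image is
$\delta t$-dense; we translate it and make it constant on the cells of a fine Borel partition.
For signed measures $\mu$ on $B_{200}(z)$ let
\[
Q(\mu):=-\tfrac12\iint\bigl(d(p,q)^2-|\Phi(p)-\Phi(q)|^2\bigr)\,d\mu(p)\,d\mu(q).
\]
The kernel of this quadratic form is bounded by $C\delta$. If $\mu$ has total mass zero, then
$-\frac12\iint|\Phi(p)-\Phi(q)|^2\,d\mu\,d\mu=|\int\Phi\,d\mu|^2$. With $\psi:=P\Phi$ we obtain,
on $B_{199}(z)$,
\begin{equation}\label{eq:split}
D(x,y)=|\psi(x)-\psi(y)|^2+Q(k_x-k_y),\qquad|\psi-\Phi|\le3\sigma .
\end{equation}
So $\psi$ has distortion at most $7\sigma$, and $|D-d^2|\le C\sigma\le\frac14$. Hence $\cS w$
is a bump at scale $s$, and $\cS w=\chi(D)$ for all pairs of points of $B_{199}(z)$.

\begin{lemma}[The Tower]\label{lem:tower}
Let $s_j:=\sigma^js$ for $j\ge0$. There is exactly one sequence of bumps $w_j$ at the scales
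$s_j$ such that $w_j=\cS w_{j+1}$ for all $j$.
\end{lemma}
\begin{proof}
We show that $\cS$ halves distances. Take units $s_j=1$, and let $w,w'$ be bumps at scale
$\sigma$ with $|w-w'|\le t$. Proposition~\ref{prop:rcd}(i) gives $|k_x-k'_x|\le Ct$. This
difference has mass zero and lives on $B_{2\sigma}(x)$, so $|P\Phi-P'\Phi|\le C\sigma t$. By
\eqref{eq:split},
\[
|\cS w-\cS w'|\le C\,|D-D'|\le C(\sigma+\delta)\,t\le t/2 .
\]
The images under $\cS^l$ of the bumps at scale $s_{j+l}$ are thus nested non-empty sets of
diameter at most $2^{-l}$. Let $w_j$ be the single point common to their closures.
\end{proof}

We write $k^j$ and $P_j$ for the mollifier of $w_j$, and $D_j$ for the function \eqref{eq:D}
formed with $k^{j+1}$, so that $w_j=\chi(D_j/s_j^2)$. A \emph{coordinate map at $(z,j)$} is a
map $\psi=P_{j+1}\Phi$, where $\Phi$ is an approximation at $(z,s_j)$.

\subsection{Regularity of the Tower}

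We prove that $D_j$ is a $C^{4,1}$ function of each coordinate map. The first lemma describes
the mollifier that such a function produces. Call $T\colon\R^n\to\R^n$ \emph{almost rigid} if
$\|T-E\|\le\frac1{10}$ for an isometry $E$ of $\R^n$. Then $T$ is a diffeomorphism, $T$ and
$T^{-1}$ are $2$-Lipschitz, and $\|T^{-1}-E^{-1}\|\le C$.

\begin{lemma}[Mollification]\label{lem:mollify}
If $\eta\in(0,\frac1{10}]$, $\delta$ and $s$ are small in terms of $n$ and $N$, the following
holds in units $s=1$. Let $B:=B_{100}(z)$, let $\psi,f\colon B\to\R^n$ be Borel maps of
distortion at most $\eta$, and let $h$ be a function on $\R^n\times\R^n$ with $\|h\|\le\eta$.
For $v\in B_{90}(\psi(z))$ define measures on $B$ by
\[
M(v):=\chi\bigl(|v-\psi(\cdot)|^2+h(v,\psi(\cdot))\bigr)\frac{m}{m(B)},\qquad
K(v):=\frac{M(v)}{|M(v)|}.
\]
Then $|M(v)|\ge1/C$ and $\|K\|\le C$, and $v\mapsto\int f\,dK(v)$ agrees on $B_{80}(\psi(z))$
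with an almost rigid map.
\end{lemma}
\begin{proof}
Consider a sequence of such data with $\eta,\delta,s\to0$. By Proposition~\ref{prop:rcd}(ii)
the balls $B$ converge to $B_{100}(0)$ with normalized Lebesgue measure. After passing to a
subsequence and composing with isometries of $\R^n$, both $\psi$ and $f$ converge uniformly to
the identity. We have $\|M\|\le C$, and omitting $h$ changes $M$ by at most $C\eta$ in the norm
$\|\cdot\|$. Differentiating under the integral sign, we see that $|M(v)|$ and $\int f\,dM(v)$
converge in this norm to the averages over $p\in B_{100}(0)$ of $\chi(|v-p|^2)$ and of
$p\,\chi(|v-p|^2)$. These averages are a constant $c(n)>0$ and $c(n)v$. The two bounds follow,
and $\int f\,dK(v)-v$ tends to $0$ in norm. Multiplying this difference by a fixed cut-off
function extends it from $B_{80}(0)$ to $\R^n$, with norm tending to $0$. So there is no
sequence of counterexamples.
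\end{proof}

\begin{proposition}[Regularity]\label{prop:regular}
Let $\psi$ be a coordinate map at $(z,j)$, and take units $s_j=1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a function $h$ on $\R^n\times\R^n$ with $\|h\|\le\eta$ such that
\begin{equation}\label{eq:exact}
D_j(x,y)=|\psi(x)-\psi(y)|^2+h(\psi(x),\psi(y))\qquad(x,y\in B_{100}(z)).
\end{equation}
\item With $K$ as in Lemma~\ref{lem:mollify}, $k^j_x=K(\psi(x))$ for $x\in B_{70}(z)$.
\item Let $\psi'$ be a coordinate map at $(z',j+1)$, where $z'\in B_{100}(z)$. Then
$\psi=T\circ\psi'$ on $B_{70\sigma}(z')$, for a map $T$ that is almost rigid in units
$s_{j+1}=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The \emph{defect} of $\psi$ is the least uniform error in \eqref{eq:exact}, in units $s_j=1$,
among all $h$ with $\|h\|\le\eta$. It is attained, by the Arzel\`a--Ascoli theorem. Let $\eps$
be the supremum of the defects of all coordinate maps, at all points and all levels. The choice
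$h=0$ and \eqref{eq:split} give $\eps\le C\delta$. We fix $\psi=P_{j+1}\Phi$ and show that its
defect is at most $\eps/2$. In the first two steps the units are $s_{j+1}=1$, so the ball in
\eqref{eq:exact} is $B:=B_{100/\sigma}(z)$.

\emph{Step 1: one small ball.} Let $z'\in B$, let $\psi'$ be a coordinate map at $(z',j+1)$,
and let $h'$ realize its defect. On $B_{100}(z')$ the distortions of $\psi'$ and $\Phi$ are at
most $7\sigma\le\eta$ and $C\delta/\sigma\le\eta$. Lemma~\ref{lem:mollify}, applied to $\psi'$,
$h'$ and $f=\Phi$, gives measures $K'(v)$ and an almost rigid map $T$. For $x\in B_{70}(z')$
the function $w_{j+1}(x,\cdot)$ differs by at most $C\eps$ from
$\chi(|\psi'(x)-\psi'|^2+h'(\psi'(x),\psi'))$. We normalize, using the lower bound for the
mass, and then integrate $\Phi-\Phi(z')$, which is bounded by $101$. This gives
\begin{equation}\label{eq:step}
|k^{j+1}_x-K'(\psi'(x))|\le C\eps,\qquad|\psi(x)-T(\psi'(x))|\le C\eps
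\qquad(x\in B_{70}(z')).
\end{equation}
Since $\eps$ is small, $K_{z'}:=K'\circ T^{-1}$ is defined on $B_{20}(\psi(z'))$. It satisfies
$\|K_{z'}\|\le C$, and $|k^{j+1}_x-K_{z'}(\psi(x))|\le C\eps$ for $x\in B_{10}(z')$.

\emph{Step 2: the large ball.} Choose a maximal $1$-separated subset $\{\psi(z_\alpha)\}$ of
$\psi(B)$. Choose smooth functions $\phi_\alpha\ge0$ with supports in $B_2(\psi(z_\alpha))$,
with $\|\phi_\alpha\|\le C$ and with sum $1$ on $\psi(B)$. At most $C$ of the supports meet at
a point. In the present units $\psi$ has distortion at most $7$, so $\phi_\alpha(\psi(x))\ne0$
implies $x\in B_{10}(z_\alpha)$. Hence $L:=\sum_\alpha\phi_\alpha K_{z_\alpha}$ maps $\R^n$ to
the measures on the domain of $\Phi$, and
\[
\|L\|\le C,\qquad|k^{j+1}_x-L(\psi(x))|\le C\eps\quad(x\in B).
\]

\emph{Step 3: the gain.} Return to units $s_j=1$, and put $h(v,v'):=Q(L(v)-L(v'))$. The kernel
of $Q$ is bounded by $C\delta$, and each derivative of $L$ costs a factor $\sigma^{-1}$. So
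$\|h\|\le C\delta\sigma^{-5}\le\eta$ if $\delta_0$ is small. By \eqref{eq:split} the error in
\eqref{eq:exact} is
\[
\bigl|Q(k^{j+1}_x-k^{j+1}_y)-Q\bigl(L(\psi(x))-L(\psi(y))\bigr)\bigr|\le C\delta\eps\le\eps/2 .
\]
Thus $\eps\le\eps/2$, that is, $\eps=0$. This is (i). Now \eqref{eq:step} gives (iii), and (ii)
follows from (i) and the definition of $k^j$.
\end{proof}

\subsection{Coordinates and the Metric}\label{sec:coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Take units $s=1$, put $k:=k^0$, and let $\psi$ be a coordinate map at $(z,0)$. Let $V$ be the
set of the points $x\in B_{100}(z)$ with $|\psi(x)-\psi(z)|<10$. Then
$B_9(z)\subset V\subset B_{11}(z)$.

\emph{Injectivity.} Let $x\ne y$ lie in $V$, put $t:=d(x,y)$, and let $l\ge0$ be the least
integer with $t\ge14s_{l+1}$. Put $\psi_0:=\psi$, and for $1\le j\le l$ let $\psi_j$ be a
coordinate map at $(x,j)$. Since $t<14s_j$ for these $j$, Proposition~\ref{prop:regular}(iii)
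gives $\psi=T_1\circ\dots\circ T_l\circ\psi_l$ at $x$ and at $y$. The distortion of $\psi_l$ is
at most $7s_{l+1}\le t/2$, so
\[
2^{-l-1}t\le|\psi(x)-\psi(y)|\le2^{l+1}t .
\]
As $t\le22\sigma^l\le22\cdot4^{-l}$, this proves the inequalities in (i).

\emph{Surjectivity.} Let $|v-\psi(z)|<10$. Starting from $z$, $\psi$ and $v$, we construct
points $z_j$, coordinate maps $\psi_j$ at $(z_j,j)$ and vectors $v_j$ with
$|v_j-\psi_j(z_j)|\le10s_j$. The approximation that defines $\psi_j$ has almost dense image, so
by \eqref{eq:split} some $z_{j+1}\in B_{11s_j}(z_j)$ satisfies
$|\psi_j(z_{j+1})-v_j|\le4s_{j+1}$. Write $\psi_j=T\circ\psi_{j+1}$ on
$B_{70s_{j+1}}(z_{j+1})$, and put $v_{j+1}:=T^{-1}(v_j)$. The points $z_j$ converge to a point
$x$ with $d(x,z_j)\le15s_j$, and
\[
|\psi(x)-v|\le2^j|\psi_j(x)-v_j|\le26\,(2\sigma)^j\longrightarrow0 .
\]
So $\psi$ is a homeomorphism of $V$ onto $B_{10}(\psi(z))$.

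\emph{The atlas.} Near a common point $x$ of their domains, any two such maps are of the form
$T\circ\psi'$ for a single coordinate map $\psi'$ at $(x,1)$. They are therefore $C^4$
compatible. Transitions take coordinate maps to coordinate maps, so $X$ is a $C^4$ manifold.
Part (iii) follows from Proposition~\ref{prop:regular}(ii) and Lemma~\ref{lem:mollify}.

\emph{The metric.} By \eqref{eq:exact} the symmetric function $D_0$ is $C^4$ near the diagonal.
Its mixed derivative $g_0:=-\frac12\partial_x\partial_yD_0|_{x=y}$ is a symmetric tensor that
the transitions preserve, so it is a tensor on $X$. In the coordinates $\psi$,
\[
(g_0)_{ab}(v)=\delta_{ab}-\tfrac12\,\frac{\partial^2h}{\partial v_a\,\partial v'_b}(v,v).
\]
Its eigenvalues lie within $\eta$ of $1$, and its $C^2$ norm is at most $C$. So $g_0$ is a
$C^2$ Riemannian metric with $|\sec|\le C$. Choose a compatible smooth structure \cite{Whi36},
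approximate $g_0$ in $C^2$ by a smooth metric, and apply \ref{B1}, after a rescaling, with a
small fixed $\eps$. The resulting metric $g$ has the stated curvature bounds, and
$\frac12\le g\le2$. Its Christoffel symbols in the coordinates $\psi$ are at most $C$, which
gives (ii).
\end{proof}

\section{Canonical Frames as Orthonormal Frames}\label{sec:frames}

We recall the frames and the framed limit of \cite{Hua26} and identify them with their
Riemannian counterparts.

\subsection{Frames and Their Gram Kernel}

In this subsection the units are $r=1$, and $\lambda_n:=32^{-n-1}$.

\begin{definition}[Frames]\label{def:frames}
For a point $x$ of a metric measure space let $\mu_x$ be the probability measure proportional
to $\min\{1,(2-d(x,\cdot))_+\}\,m$. Put
\[
\sG_p(q):=\tfrac12\bigl(d(x,p)^2+d(x,q)^2-d(p,q)^2\bigr),\qquad
\cK_xe(p):=\langle\sG_p,e\rangle_{L^2(\mu_x)} .
\]
The point $x$ is \emph{frame-regular} if the operator $\cK_x$ on $L^2(\mu_x)$ has $n$
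eigenvalues above $\lambda_n$ and all its other eigenvalues lie in
$(-\lambda_n/2,\lambda_n/2)$. A \emph{frame} at such a point is a map
$u=(\cK_xe_1,\dots,\cK_xe_n)$ to $\R^n$, where the $e_a$ lie in the span of the first $n$
eigenfunctions and $\langle e_a,\cK_xe_b\rangle=\delta_{ab}$.
\end{definition}

The map $u$ and the tuple $(e_a)$ determine each other, and $O(n)$ acts freely and transitively
on the frames at $x$ by composition. Since $|\sG_p(q)|\le d(x,p)\,d(x,q)$, the self-adjoint
operator $\cK_x$ has Hilbert--Schmidt norm at most $4$. The $e_a$ have norm at most
$\lambda_n^{-1/2}$, so frames vanish at $x$ and are uniformly Lipschitz on each ball about $x$.

\begin{lemma}[Convergence of Frames]\label{lem:conv}
Let $(Z_l,x_l)\to(Z,x)$ be a pointed measured Gromov--Hausdorff convergent sequence of
$\RCD(-C,N+1)$ spaces. Away from $0$ the eigenvalues of $\cK_{x_l}$ converge to those of
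$\cK_x$, with multiplicities. If all these points are frame-regular, any frames at the $x_l$
subconverge, uniformly on bounded sets, to a frame at $x$, and every frame at $x$ is a limit of
frames at the $x_l$.
\end{lemma}
\begin{proof}
For a continuous function $\phi$ consider $\operatorname{tr}(\cK_x^2\phi(\cK_x))$ and
$\langle\sG_p,\phi(\cK_x)\sG_q\rangle$. If $\phi$ is a monomial, both are integrals of products
of the kernel against a power of $\mu_x$. They therefore converge along the sequence, the
second one whenever $p_l\to p$ and $q_l\to q$. The Weierstrass theorem on $[-4,4]$ extends this
to every $\phi$. The traces give the assertion on eigenvalues.

Now let $\phi(t)=0$ for $t\le\lambda_n/2$ and $\phi(t)=1/t$ for $t\ge\lambda_n$. At a
frame-regular point $\phi(\cK_x)=\sum_ae_a\otimes e_a$, so every frame satisfies
\begin{equation}\label{eq:gram}
\langle u(p),u(q)\rangle=\langle\sG_p,\phi(\cK_x)\sG_q\rangle .
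\end{equation}
Two maps to $\R^n$ with the same inner products differ by an orthogonal matrix, so
\eqref{eq:gram} characterizes the frames. By the Arzel\`a--Ascoli theorem frames at the $x_l$
subconverge, and \eqref{eq:gram} passes to the limit. Composing with suitable orthogonal
matrices gives the last assertion.
\end{proof}

\begin{corollary}[Existence of Frames]\label{cor:exist}
If $\delta$ and $r/\rho$ are small in terms of $n$ and $N$, then all chart points, and all
their limits, are frame-regular. Every frame at a chart point $x$ has distortion at most
$\eta/100$ on $B_1(x)$.
\end{corollary}
\begin{proof}
At the origin of $\R^n$ with Lebesgue measure, $\sG_p(q)=\langle p,q\rangle$. The operator has
rank $n$ and the single non-zero eigenvalue
$\frac1n\int|p|^2\,d\mu_0\ge\frac1{(n+2)2^n}>2\lambda_n$, and the frames are the orthogonal
maps. Apply Proposition~\ref{prop:rcd}(ii) and Lemma~\ref{lem:conv} to a sequence of
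counterexamples. This shows that at every chart point $n$ eigenvalues are at least $2\lambda_n$
and the others have modulus at most $\lambda_n/4$, and it gives the bound for the distortion.
The eigenvalue bounds pass to limits.
\end{proof}

\subsection{Comparison with the Frame Bundle}

From now on Hypothesis~\ref{hyp} is in force. We choose $\delta_1\le\delta_0$ and $c_1\le c_0$
so that Corollary~\ref{cor:exist} applies, and we fix $r\le c_1$. The \emph{frame space}
$Y_i=\Fr_\rho(X_i)$ is the set of the pairs of a point $y\in X_i$ and a frame at $\tilde y$.
Transitions carry frames to frames, so each frame $p=(x,u)$ at a chart point has an image
$\tau_i(p)\in Y_i$. For frames in one cover put
\[
\Theta(p,p'):=d(x,x')+\sup_{B_{3r}(x)}|u-u'| .
\]
Frames converge when $\Theta$ tends to $0$, and $Y_i$ carries the quotient topology.

Let $g_i$ be the metric of Theorem~\ref{thm:smooth} on $X_i$ for $s:=r/100$. By
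Corollary~\ref{cor:exist} and Theorem~\ref{thm:smooth}(iii), the differential
$H:=d(Pu)_x\colon T_x\to\R^n$ is invertible for every frame $p=(x,u)$. Its polar factor
\[
Jp:=(HH^*)^{-1/2}H
\]
is an orthonormal frame at $x$ for the lift of $g_i$.

We note a consequence of Theorem~\ref{thm:smooth}(ii). In the coordinates $\psi$ the
orthonormal frames over $V$ are parametrized by
\begin{equation}\label{eq:product}
B_{10}(\psi(z))\times O(n)\ni(v,A)\longmapsto A\,g_i(v)^{1/2}.
\end{equation}
Since the Christoffel symbols are bounded, this map changes the lengths of curves by a factor
that is bounded above and below independently of $i$ and $z$.

\begin{proposition}[The Two Kinds of Frames]\label{prop:J}
The map $J$ induces an equivariant homeomorphism of $Y_i$ onto $\Fo(X_i,g_i)$ over $X_i$. If
$p_l$ and $p'_l$ are frames at chart points of one cover, which may vary with $l$ and belong to
any $X_i$, then
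\begin{equation}\label{eq:equiv}
\Theta(p_l,p'_l)\to0\quad\Longleftrightarrow\quad\dist(Jp_l,Jp'_l)\to0 .
\end{equation}
\end{proposition}
\begin{proof}
The map $J$ commutes with the transitions and with $O(n)$, and so it is bijective on fibres.
The first assertion thus follows from \eqref{eq:equiv} for a fixed cover.

Write $p_l=(x_l,u_l)$ and $p'_l=(x'_l,u'_l)$, and use the coordinates $\psi$ about $x_l$. By
Theorem~\ref{thm:smooth}(i) and (ii), each side of \eqref{eq:equiv} implies that $d(x_l,x'_l)$
and $|\psi(x_l)-\psi(x'_l)|$ tend to $0$. Suppose that $\Theta(p_l,p'_l)\to0$. By
Theorem~\ref{thm:smooth}(iii), $Pu_l$ is bounded in $C^2$, and $Pu_l-Pu'_l\to0$ in $C^2$. Hence
the Jacobian matrices of $Pu_l$ at $x_l$ and of $Pu'_l$ at $x'_l$ differ by $o(1)$, and so do
the matrices of the metric at these points. All these matrices stay in a compact set of
invertible matrices. So the polar factors differ by $o(1)$, and \eqref{eq:product} gives
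$\dist(Jp_l,Jp'_l)\to0$.

Conversely, suppose that $\dist(Jp_l,Jp'_l)\to0$. By Proposition~\ref{prop:rcd} and
Lemma~\ref{lem:conv}, every subsequence has a further one along which $u_l$ and $u'_l$ converge
to frames at the same point. So $\Theta(p_l,Ap'_l)\to0$ for some $A\in O(n)$. The first
implication gives $\dist(Jp'_l,AJp'_l)\to0$, and $A$ is the identity by \eqref{eq:product}.
\end{proof}

We identify $Y_i$ with $\Fo(X_i,g_i)$. By Theorem~\ref{thm:smooth}(i) and (ii), the identity
maps between $(X_i,d_i)$ and $(X_i,g_i)$ have a modulus of continuity, in both directions, that
is independent of $i$. Subdividing $d_i$-geodesics shows that the diameters of the $g_i$ are
bounded. So \ref{B2} gives, along a subsequence, equivariant bundles
\begin{equation}\label{eq:bundle}
F_i^\natural\colon Y_i\longrightarrow\bar Y\qquad\text{with distortion tending to }0 .
\end{equation}

\subsection{The Framed Limit}

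Fix $R_0\in(0,R/2]$, finitely many \emph{centres} $a\in X$ such that the balls $B_{R_0/2}(a)$
cover $X$, and points $a_i\in X_i$ that converge to $a$. The balls $B_{R_0}(\tilde a_i)$ are
the \emph{charts}. By Proposition~\ref{prop:rcd} and \ref{R1} we may assume that the balls
$B_R(\tilde a_i)$, with normalized measures, converge for each centre.

\begin{definition}[The Framed Limit]\label{def:limit}
Let $\cF$ be the disjoint union of the spaces of frames over the limits of the charts. Frames
$p_i$ over the charts \emph{converge} to $p\in\cF$ if their base points converge and their maps
converge uniformly on the balls of radius $3r$. A \emph{limit transition} is a limit, along
some subsequence, of transitions $B_{4r}(q_i)\to B_{4r}(q'_i)$ between convergent points of the
charts. The \emph{framed limit} $Y$ is the quotient space of $\cF$ by the limit transitions.
Points $y_i\in Y_i$ \emph{converge} to $y\in Y$ if $y_i=\tau_i(p_i)$ for large $i$, where the
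$p_i$ converge to a frame in the class $y$.
\end{definition}

The charts of \cite{Hua26} are the saturations of such balls under the deck groups, and their
transitions are recorded on larger balls. This changes neither $Y$ nor the convergence, because
the next proof applies to those charts without change.

\begin{proposition}[The Two Limits]\label{prop:limit}
Along a subsequence there is an equivariant homeomorphism $Y\cong\bar Y$ under which
$y_i\to y$ if and only if $F_i^\natural(y_i)\to y$. The projections $Y_i\to X_i$ converge to a
map that identifies $Y/O(n)$ with $X$.
\end{proposition}
\begin{proof}
Every frame in $\cF$ is a limit, by Lemma~\ref{lem:conv}. By \eqref{eq:equiv} the maps $\tau_i$
are equicontinuous from $\Theta$ to $\dist$. The Arzel\`a--Ascoli argument thus gives a
subsequence and a continuous equivariant map $\tau\colon\cF\to\bar Y$ such that
$F_i^\natural(\tau_i(p_i))\to\tau(p)$ whenever $p_i\to p$.

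\emph{The map $\tau$ is a quotient map.} Let $y\in\bar Y$, and choose $y_i$ with
$F_i^\natural(y_i)=y$. Along a subsequence the $y_i$ lift to frames over
$B_{R_0/2}(\tilde a_i)$ for one centre, and these subconverge. So the frames over the closed
limit balls of radius $R_0/2$ are mapped onto $\bar Y$. They form a compact set, by
Lemma~\ref{lem:conv}, and the claim follows.

\emph{Convergence.} Let $p_i\to p$ and $F_i^\natural(y_i)\to\tau(p)$. Then
$\dist(y_i,\tau_i(p_i))\to0$ by \eqref{eq:bundle}. Lifting short paths gives frames $p'_i$ with
$\tau_i(p'_i)=y_i$ and $\dist(Jp_i,Jp'_i)\to0$. By \eqref{eq:equiv}, $p'_i\to p$.

\emph{The fibres of $\tau$.} Let $\tau(p)=\tau(p'')$ and $p''_i\to p''$. The last paragraph,
for $y_i=\tau_i(p''_i)$, gives frames $p'_i\to p$ that transitions carry to $p''_i$. These
isometries subconverge to a limit transition that carries $p$ to $p''$. Conversely, $\tau$ is
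invariant under limit transitions because $\tau_i$ is invariant under transitions. So $\tau$
induces the required homeomorphism.

\emph{The quotient.} The projections $Y_i\to(X_i,d_i)$ are equicontinuous, so they subconverge
to a continuous invariant surjection $Y\to X$. Suppose that the limits of $y_i$ and $y'_i$ have
the same image. The distance between the base points tends to $0$ for $d_i$, hence for $g_i$.
So $\dist(y_i,A_iy'_i)\to0$ for suitable $A_i\in O(n)$, and the limits lie in one orbit. The
continuous bijection $Y/O(n)\to X$ of compact spaces is a homeomorphism.
\end{proof}

\section{The Bundle and Its Fibres}\label{sec:fibres}

We now write $Y$ for $\bar Y$. It remains to identify the fundamental group of the fibres of
\eqref{eq:bundle} and to divide by the isotropy groups.

\subsection{The Fibre Lattice}

Fix a centre $a$ and a radius $R_1\in[4r,R/2]$. Let $\Gamma_i$ be the deck group of $\tB(a_i)$.
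The \emph{displacement} of $\gamma\in\Gamma_i$ is the supremum of $d(\gamma q,q)$ over
$B_{R_1}(\tilde a_i)$, and $S_i(t)$ is the set of the elements of displacement less than $t$. A
map from $S_i(t)$ to a group is \emph{multiplicative} if it preserves the product
$\gamma\gamma'$ whenever $\gamma$, $\gamma'$ and $\gamma\gamma'$ lie in $S_i(t)$. The fibre
lattice is the group generated by the small deck transformations, subject only to their small
relations.

\begin{definition}[Fibre Lattices]\label{def:lattice}
Let $\gamma\mapsto\gamma^\sharp$ be multiplicative maps from $S_i(\theta)$ to groups
$\Lambda_i$, for one $\theta>0$ and all large $i$. The $\Lambda_i$ are \emph{fibre lattices} of
the chart if the following hold.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} For every $b\in(0,\theta]$ the set $S_i(b)^\sharp$ generates $\Lambda_i$ for
large $i$.
\item\label{L2} For every $\theta'>0$ and all multiplicative maps
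$\phi_i\colon S_i(\theta')\to\Lambda'_i$ there are $b>0$ and, for large $i$, homomorphisms
$\Lambda_i\to\Lambda'_i$ that send $\gamma^\sharp$ to $\phi_i(\gamma)$ for all
$\gamma\in S_i(b)$.
\end{enumerate}
\end{definition}

Two sequences of fibre lattices are isomorphic for large $i$: by \ref{L2} there are
homomorphisms in both directions, and by \ref{L1} they are inverse to each other.

\begin{remark}[The Description by Nilprogressions]
The lattices of \cite[Section~10.1]{Hua26} are fibre lattices in this sense. They are defined
from the following data. The limit of the groups $\Gamma_i$ has no non-trivial subgroup of
displacement at most $4\theta_0$. A nilprogression in $S_i(4\theta_0)$ has generators
$u_1,\dots,u_d$ and lengths $N_j\to\infty$. The lattice has the generators $u_j$ and the
relators $[u_j,u_k](\prod_{l>k}u_l^{c_{jkl}})^{-1}$, which hold in $\Gamma_i$, with
$c_{jkl}=o(N_l)$. For each small $\eps$ the grid of the products $u_1^{m_1}\cdots u_d^{m_d}$
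with $|m_j|\le\eps N_j$ contains some $S_i(b)$, and reading these words in the lattice is a
multiplicative map $\sharp$.

If $|m|\le\eps N_j$, the first $\lfloor1/\eps\rfloor$ powers of $u_j^m$ lie in
$S_i(4\theta_0)$. By the choice of $\theta_0$, the displacement of $u_j^m$ is then as small as
we wish, once $\eps$ is small and $i$ is large. So the generators eventually lie in every
$S_i(b)$, which is \ref{L1}. Likewise all initial subwords of the relators, and of the words of
a thin grid, lie in $S_i(\theta')$. Hence $u_j\mapsto\phi_i(u_j)$ defines the homomorphism of
\ref{L2}. This remark serves only to match the two definitions.
\end{remark}

\begin{proposition}[The Fibre Group]\label{prop:lattice}
The fundamental groups of the fibres of $F_i^\natural$ are fibre lattices of every chart.
\end{proposition}
\begin{proof}
All fibres of $F_i^\natural$ are diffeomorphic, because $Y/O(n)$ is connected. The orthonormal
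frame bundle of $\tB(a_i)$ is a regular covering of an open subset of $Y_i$, with deck group
$\Gamma_i$; we write $\tau_i$ for its projection as well. Fix a frame $p_i$ at $\tilde a_i$,
put $y_i:=\tau_i(p_i)$, and let $\Pi_i$ be the fundamental group at $y_i$ of the fibre through
$y_i$. Balls in the frame bundles refer to $\dist$.

\emph{Displacement of one frame.} Put $S'_i(t):=\{\gamma:\dist(\gamma p_i,p_i)<t\}$. For every
$t>0$ there is $b>0$, independent of $i$, with $S_i(b)\subset S'_i(t)$ and
$S'_i(b)\subset S_i(t)$. The first inclusion follows from \eqref{eq:equiv}, because frames are
uniformly Lipschitz. For the second, Theorem~\ref{thm:smooth} joins $\tilde a_i$ to each
$q\in B_{R_1}(\tilde a_i)$, within $B_R(\tilde a_i)$, by a broken $g_i$-geodesic of bounded
length with a bounded number of pieces. Parallel transport of $p_i$ along it is a composition
of flows of standard horizontal vector fields. These flows commute with $\gamma$, and by the
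Jacobi equation and the curvature bound they are uniformly Lipschitz. So $\gamma q$ is
uniformly close to $q$ if $\gamma p_i$ is close to $p_i$. We may therefore verify
Definition~\ref{def:lattice} with $S'_i$ in place of $S_i$.

\emph{The map $\sharp$.} Fix a small $t_0>0$, below the injectivity radius of $Y$. For
$t\le t_0$ let $U_i(t)$ be the preimage under $F_i^\natural$ of $B_t(F_i^\natural(y_i))$. This
is a bundle over a ball, so its fundamental group is $\Pi_i$. For fixed $t$ and large $i$,
\eqref{eq:bundle} gives
\[
B_{t/2}(y_i)\subset U_i(t)\subset B_{2t}(y_i).
\]
By \eqref{eq:product} there is $t_1\in(0,t_0/2)$, independent of $i$, such that loops at $p_i$
shorter than $3t_1$ contract in $B_{t_0/2}(p_i)$. For $\gamma\in S'_i(t_1)$ join $p_i$ to
$\gamma p_i$ by a path shorter than $t_1$, and let $\gamma^\sharp\in\pi_1(U_i(t_0))=\Pi_i$ be
the class of its projection. By the choice of $t_1$ this map is well defined and
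multiplicative.

\emph{Property \ref{L1}.} The diameter of the fibre in $Y_i$ tends to $0$. Cut a loop in the
fibre into short arcs, and join their ends to $y_i$ by shortest paths. For large $i$ this
writes its class as a product of loops shorter than $b$. Each of them lifts to a path from
$p_i$ to some $\gamma p_i$, with $\gamma\in S'_i(b)$.

\emph{Property \ref{L2}.} Let $\phi\colon S'_i(t)\to\Lambda'$ be multiplicative, where we may
assume that $t\le t_1$, and put $\mathcal V:=B_{t/2}(p_i)$. If $q$ and $\gamma q$ lie in
$\mathcal V$, then $\gamma\in S'_i(t)$, and we identify $(\lambda,\gamma q)$ with
$(\lambda\phi(\gamma),q)$ in $\Lambda'\times\mathcal V$. This is an equivalence relation
because $\phi$ is multiplicative. If $O\subset\mathcal V$ is open and $\tau_i$ is injective on
it, each class over $\tau_i(O)$ has exactly one representative in $\Lambda'\times O$. So the
quotient is a principal $\Lambda'$-covering of $\tau_i(\mathcal V)=B_{t/2}(y_i)$. Its monodromy
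over $U_i(t/4)$ is a homomorphism $\Pi_i\to\Lambda'$. For $\gamma\in S'_i(t/8)$, a path $c$
from $p_i$ to $\gamma p_i$ shorter than $t/8$ projects into $U_i(t/4)$. The lift $(1,c)$ ends
at $(1,\gamma p_i)\sim(\phi(\gamma),p_i)$. Thus the monodromy sends $\gamma^\sharp$ to
$\phi(\gamma)$.
\end{proof}

\subsection{Isotropy Quotients}

The following fact is standard, and we include its proof.

\begin{lemma}[Affine Quotients]\label{lem:affine}
If a compact Lie group $I$ acts freely and by affine maps on a nilmanifold
$\sF=\Pi\backslash\cN$, then $\sF/I$ is an infranilmanifold.
\end{lemma}
\begin{proof}
The lifts of the elements of $I$ form a Lie group $\widetilde I$ of affine maps of $\cN$. It
acts freely, and $\widetilde I/\Pi=I$. Its identity component $A$ centralizes the discrete
normal subgroup $\Pi$. An automorphism of $\cN$ is determined by its values on $\Pi$, so $A$
consists of right translations. The elements of $A\cap\Pi$ are also left translations, hence
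central, and $A/(A\cap\Pi)=I_0$ is compact. The quotient of $\cN$ by its centre has no
non-trivial compact subgroup, so $A$ is central. The group $\Pi A$ is the preimage in $\cN$ of
an orbit of $I_0$, so it is closed, with identity component $A$. Therefore $\widetilde I/A$
acts freely and affinely on the simply connected nilpotent group $\cN/A$. It contains the
lattice $\Pi A/A$ with index $|I/I_0|$, and the quotient is $\sF/I$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the constants and the subsequence of Section~\ref{sec:frames} and the bundles
\eqref{eq:bundle}.

(i) By Proposition~\ref{prop:J}, $Y_i$ is a compact principal bundle. By
Proposition~\ref{prop:limit}, $Y$ is a closed manifold with a smooth, hence locally linear,
action of $O(n)$, and $Y/O(n)=X$. The same proposition identifies the convergence with
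Gromov--Hausdorff convergence along the approximations $F_i^\natural$. Such a convergence is
realized by a compact metric on the disjoint union.

(ii) By Proposition~\ref{prop:limit} the bundles $F_i^\natural$ are themselves equivariant
realizing maps. Let $F_i$ be any others. Every sequence of points $y_i\in Y_i$ has a
subsequence that converges to some $y$, and this subsequence extends to a full convergent
sequence. Along it $F_i(y_i)$ and $F_i^\natural(y_i)$ both tend to $y$. So the uniform distance
of the two maps tends to $0$, for any compatible metric on $Y$. The projection $Y\to X$ is
uniformly continuous, which gives the assertion on $f_i$ and $f_i^\natural$.

(iii) Let $y$ lie over $x$, with isotropy group $I$, and let $B$ be a small ball about $0$ in
the normal space of the orbit at $y$. The exponential map identifies $O(n)\times_IB$ with a
neighbourhood of the orbit, and $B$ with a slice. The preimage $\Sigma$ of the slice under
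$F_i^\natural$ is an $I$-invariant submanifold of $Y_i$, and the preimage of the neighbourhood
is $O(n)\times_I\Sigma$. The map $\Sigma\to B$ is a proper equivariant submersion; let $\sF$ be
its fibre over $0$. Lift the radial segments of $B$ horizontally for the invariant metric
induced on $\Sigma$. This gives an $I$-equivariant diffeomorphism $\sF\times B\to\Sigma$ over
$B$, and hence the first local form. Its quotient by $O(n)$ is the second. The group $I$ acts
freely on $\sF$ because $O(n)$ acts freely on $Y_i$. So the fibre $\sF/I_v$ at $Iv$ is a closed
manifold of dimension $\dim\sF-\dim I_v$. Finally,
\[
n+\dim O(n)=\dim Y_i=\dim O(n)-\dim I+\dim\sF+\dim B .
\]

(iv) The fibres of $F_i^\natural$, among them the manifolds $\sF$, are nilmanifolds by
\ref{B2}. By Proposition~\ref{prop:lattice} their fundamental group is the fibre lattice of any
chart, and this group determines the nilmanifold. By \ref{B2} the groups $I_v$ act affinely on
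$\sF$, so the fibres $\sF/I_v$ of $f_i^\natural$ are infranilmanifolds by
Lemma~\ref{lem:affine}.
\end{proof}

\begin{thebibliography}{FIKLN20}\small
\bibitem[BMR84]{BMR84} J.~Bemelmans, Min-Oo and E.~A.~Ruh, \emph{Smoothing Riemannian
metrics}, Math. Z. 188 (1984), 69--74.
\bibitem[BGT12]{BGT12} E.~Breuillard, B.~Green and T.~Tao, \emph{The structure of approximate
groups}, Publ. Math. IH\'ES 116 (2012).
\bibitem[CM21]{CM21} F.~Cavalletti and E.~Milman, \emph{The globalization theorem for the
curvature-dimension condition}, Invent. Math. 226 (2021).
\bibitem[CC97]{CC97} J.~Cheeger and T.~H.~Colding, \emph{On the structure of spaces with Ricci
curvature bounded below. I}, J. Differential Geom. 46 (1997).
\bibitem[CFG92]{CFG92} J.~Cheeger, K.~Fukaya and M.~Gromov, \emph{Nilpotent structures and
invariant metrics on collapsed manifolds}, J. Amer. Math. Soc. 5 (1992), 327--372.
\bibitem[EKS15]{EKS15} M.~Erbar, K.~Kuwada and K.-T.~Sturm, \emph{On the equivalence of the
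entropic curvature-dimension condition and Bochner's inequality on metric measure spaces},
Invent. Math. 201 (2015).
\bibitem[FIKLN20]{FIKLN20} C.~Fefferman, S.~Ivanov, Y.~Kurylev, M.~Lassas and H.~Narayanan,
\emph{Reconstruction and interpolation of manifolds. I: The geometric Whitney problem}, Found.
Comput. Math. 20 (2020).
\bibitem[Fuk88]{Fuk88} K.~Fukaya, \emph{A boundary of the set of the Riemannian manifolds with
bounded curvatures and diameters}, J. Differential Geom. 28 (1988).
\bibitem[Fuk89]{Fuk89} K.~Fukaya, \emph{Collapsing Riemannian manifolds to ones with lower
dimension II}, J. Math. Soc. Japan 41 (1989).
\bibitem[Gig13]{Gig13} N.~Gigli, \emph{The splitting theorem in non-smooth context},
arXiv:1302.5555.
\bibitem[GMS15]{GMS15} N.~Gigli, A.~Mondino and G.~Savar\'e, \emph{Convergence of pointed
non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows},
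Proc. Lond. Math. Soc. 111 (2015).
\bibitem[HS22]{HS22} B.-X.~Han and K.-T.~Sturm, \emph{Curvature-dimension conditions under time
change}, Ann. Mat. Pura Appl. 201 (2022).
\bibitem[Her17]{Her17} O.~Hershkovits, \emph{Mean curvature flow of Reifenberg sets}, Geom.
Topol. 21 (2017).
\bibitem[HZ26]{HZ26} S.~Honda and R.~Zhang, \emph{Regularity and structure of spaces with
synthetic Ricci bounds and positive injectivity radius}, arXiv:2608.16021.
\bibitem[Hua20]{Hua20} H.~Huang, \emph{Fibrations, and stability for compact group actions on
manifolds with local bounded Ricci covering geometry}, arXiv:2002.07383.
\bibitem[Hua26]{Hua26} S.~Huang, \emph{The singular fibration of collapsing RCD spaces with
Reifenberg local covers}, arXiv:2610.17229.
\bibitem[Li24]{Li24} Z.~Li, \emph{The globalization theorem for $\mathrm{CD}(K,N)$ on locally
finite spaces}, Ann. Mat. Pura Appl. 203 (2024).
\bibitem[MN19]{MN19} A.~Mondino and A.~Naber, \emph{Structure theory of metric measure spaces
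with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019).
\bibitem[MW19]{MW19} A.~Mondino and G.~Wei, \emph{On the universal cover and the fundamental
group of an $\RCD^*(K,N)$-space}, J. Reine Angew. Math. 753 (2019).
\bibitem[PWY99]{PWY99} P.~Petersen, G.~Wei and R.~Ye, \emph{Controlled geometry via smoothing},
Comment. Math. Helv. 74 (1999).
\bibitem[Ron22]{Ron22} X.~Rong, \emph{Collapsed manifolds with local Ricci bounded covering
geometry}, arXiv:2211.09998.
\bibitem[Sch35]{Sch35} I.~J.~Schoenberg, \emph{Remarks to Maurice Fr\'echet's article}, Ann. of
Math. 36 (1935).
\bibitem[SR13]{SR13} G.~J.~Sz\'ekely and M.~L.~Rizzo, \emph{Energy statistics: a class of
statistics based on distances}, J. Statist. Plann. Inference 143 (2013).
\bibitem[Wan24a]{Wan24a} J.~Wang, \emph{$\RCD^*(K,N)$ spaces are semi-locally simply
connected}, J. Reine Angew. Math. 806 (2024).
\bibitem[Wan24b]{Wan24b} J.~Wang, \emph{Non-collapsed RCD spaces with local bounded covering
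geometry}, arXiv:2412.06131.
\bibitem[Wan26]{Wan26} J.~Wang, \emph{Fibrations and nilpotent collapsing structure},
arXiv:2611.23726.
\bibitem[Whi36]{Whi36} H.~Whitney, \emph{Differentiable manifolds}, Ann. of Math. 37 (1936).
\bibitem[Zam24]{Zam24} S.~Zamora, \emph{Limits of almost homogeneous spaces and their
fundamental groups}, Groups Geom. Dyn. 18 (2024).
\end{thebibliography}
\end{document}
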